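\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}_1^{\ast}}

\begin{document}

\title{\bf\Large A short proof of the Liu--Pikhurko theorem\\ on the Erd\H{o}s--Rademacher problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the graphs of given order and size that are joins of a complete multipartite graph and a triangle-free graph. Liu and Pikhurko found the least number of $r$-cliques in such a graph for every $r\ge 3$, and described the minimisers for $r\ge 4$. We give a short self-contained proof of their theorem. It uses a single local operation, which is analysed by evaluating one polynomial identity at two points. The argument treats all clique orders at once, so it also describes the minimisers for $r=3$.

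\medskip
\noindent\textbf{Keywords:} Erd\H{o}s--Rademacher problem, Lov\'asz--Simonovits conjecture, clique polynomial.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $T_s(n)$ for the complete $s$-partite graph of order $n$ whose part sizes differ by at most one, and $t_s(n)$ for its size. An \emph{$(n,e)$-graph} is a graph of order $n$ and size $e$, and $N(K_r,G)$ is the number of $r$-cliques of $G$. By the theorems of Mantel~\cite{Man} and Tur\'an~\cite{Tur}, every $(n,e)$-graph $G$ with $e>t_{r-1}(n)$ has $N(K_r,G)>0$. The \emph{Erd\H{o}s--Rademacher problem}~\cite{Erd} asks how small this number can be.

Let $\cK(n,e)$ consist of the $(n,e)$-graphs formed by placing a triangle-free graph inside one part of a complete multipartite graph with one or more parts. Lov\'asz and Simonovits~\cite{LS76} conjectured that, for fixed $r$ and large $n$, the minimum is always attained in $\cK(n,e)$, and they proved this for $e$ slightly above a Tur\'an number~\cite{LS83}. The asymptotic problem was solved by Razborov~\cite{Raz} for $r=3$, by Nikiforov~\cite{Nik} for $r=4$ and by Reiher~\cite{Rei} in general. H.~Liu, Pikhurko and Staden~\cite{LPS} obtained the exact answer for triangles when $n$ is large and the edge density is bounded away from~$1$. A proof of the whole conjecture is given in a recent preprint of Hou, Hu and Wang~\cite{HHW}.

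The minimum over $\cK(n,e)$ itself was determined, for all $n$, by X.~Liu and Pikhurko~\cite{LP}. Their theorem, which is one of the tools used in~\cite{HHW}, is the subject of this note. To state it, let $n,e\in\mathbb N:=\{1,2,\dots\}$ satisfy $e\le\binom n2$, and let $k\ge 2$ be the integer with $t_{k-1}(n)<e\le t_k(n)$. For integers $\ell\ge2$ and $0\le a\le n$, put
\[
 \varphi_\ell(a):=a(n-a)+t_{\ell-1}(n-a).
\]
Let $a_k^*$ be the least $a\in\mathbb N$ with $\varphi_k(a)\ge e$, and let $a_1^*\ge\dots\ge a_{k-1}^*$ be the part sizes of $T_{k-1}(n-a_k^*)$. Denoting the $j$-th elementary symmetric polynomial by $\sigma_j$, set
\[
 m^*:=\varphi_k(a_k^*)-e,\qquad
 h_r^*(n,e):=\sigma_r(a_1^*,\dots,a_k^*)-m^*\,\sigma_{r-2}(a_1^*,\dots,a_{k-2}^*).
\]
Let $T$ be the complete $k$-partite graph with parts $A_1,\dots,A_k$ of sizes $a_1^*,\dots,a_k^*$. The family $\cH(n,e)\subseteq\cK(n,e)$ consists of the graphs built as follows. Choose $i<k$, where $i=k-1$ is required if $m^*>0$, and replace the subgraph of $T$ induced by $A_i\cup A_k$ with any triangle-free graph that has the same vertices and $a_i^*a_k^*-m^*$ edges. We do not distinguish between isomorphic graphs.

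\begin{theorem}\label{thm:main}
Let $r,n,e\in\mathbb N$ with $n\ge r\ge3$ and $e\le\binom n2$. Then
\[
 \min\{N(K_r,G): G\in\cK(n,e)\}=h_r^*(n,e).
\]
If $e>t_{r-1}(n)$, then the graphs attaining this minimum are exactly the members of $\cH(n,e)$.
\end{theorem}

This is \cite[Theorem~1.1]{LP}, except that the second assertion is proved there only for $r\ge4$. Liu and Pikhurko expected it to hold for $r=3$ as well. (For triangles, the minimisers among all $(n,e)$-graphs are classified in~\cite{LPS,HHW} by much longer arguments.)

The only earlier proof known to us is the one in~\cite{LP}. It first solves the problem in an auxiliary family, where edges may be added to several parts, using a normalisation procedure and a series of different exchange arguments. It then returns to $\cK(n,e)$ by induction on $r$ and the number of parts, with the base case for triangles taken from~\cite{LPS}. Our proof stays inside $\cK(n,e)$, needs one exchange argument, and quotes only the theorems of Mantel and Tur\'an.

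The idea is that a triangle-free graph has the same clique counts as a complete bipartite graph with suitable \emph{real} part sizes. If three non-negative reals have prescribed $\sigma_1$ and $\sigma_2$, then their product can be decreased until the smallest vanishes or the two largest meet. One sees this by varying the constant term of the cubic that has these numbers as roots. This device is standard in the theory of symmetric inequalities; see, for example, \cite{Cir} and \cite[Section~5]{Bra}. Our observation is that if we stop when just \emph{one} root is an integer, then the three numbers again describe a graph, because the other two have integer sum and product.

Modifying three parts at a time is also the approach of~\cite{LP}, and the formula~\eqref{eq:gain} below for the gain appears in other variables as \cite[Equation~(3)]{HHW}. The real part sizes are what tell us which modification to make and why it can be carried out.

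Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:irred} we show that every graph in $\cK(n,e)\setminus\cH(n,e)$ can be improved, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ and all edges between them. We write $I_x$ for the edgeless graph of order $x$ and put $K_{x_1,\dots,x_s}:=I_{x_1}\vee\dots\vee I_{x_s}$; this means $I_{x_1}$ if $s=1$, and the graph with no vertices if $s=0$. The clique number of $G$ is denoted by $\omega(G)$. The \emph{clique polynomial} of $G$ (see~\cite{FS,HL}) is
\[
 P_G(z):=1+\sum_{r\ge1}N(K_r,G)\,z^r.
\]
A clique of $G\vee H$ is the union of a clique of $G$ and a clique of $H$, either of which may be empty. Hence $P_{G\vee H}=P_GP_H$.

Every $G\in\cK(n,e)$ can be written as
\begin{equation}\label{eq:form}
 G=K_{x_1,\dots,x_{\ell-2}}\vee F,
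\end{equation}
where $\ell\ge2$, $x_1\ge\dots\ge x_{\ell-2}\ge1$, and $F$ is a triangle-free $(b,f)$-graph with $f\ge1$. Indeed, if the added graph has no edges, then $G$ is complete multipartite with at least two parts, and we let two of them span $F$. For a graph as in~\eqref{eq:form} we have $\omega(G)=\ell$ and
\begin{equation}\label{eq:poly}
 P_G(z)=(1+bz+fz^2)\prod_{i=1}^{\ell-2}(1+x_iz).
\end{equation}

\begin{fact}\label{fact:count}
Every graph in $\cH(n,e)$ has exactly $h_r^*(n,e)$ cliques of order $r$, for each $r\ge3$.
\end{fact}

\begin{proof}
By~\eqref{eq:poly}, its clique polynomial is $\prod_{i=1}^{k}(1+a_i^*z)-m^*z^2\prod_{i=1}^{k-2}(1+a_i^*z)$.
\end{proof}

We use Mantel's theorem in the following form: for integers $b\ge1$ and $f\ge0$, a triangle-free $(b,f)$-graph exists if and only if $f\le b^2/4$, and the only one with $f=\lfloor b^2/4\rfloor$ is $T_2(b)$. As is well known, the inequality says that the quadratic factor in~\eqref{eq:poly} has real roots. We need slightly more.

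\begin{fact}\label{fact:roots}
Let $F$ be a triangle-free $(b,f)$-graph with $f\ge1$. Then
\[
 Q(s):=f-s(b-s)=(s-u)(s-v)
\]
for some reals $u,v$ with $0<v\le\lfloor u\rfloor$. Either both of $u,v$ are integers or neither is.
\end{fact}

\begin{proof}
We have $Q(0)=f>0$ and $Q(\lfloor b/2\rfloor)=f-\lfloor b^2/4\rfloor\le0$, so $Q$ has roots $0<v\le\lfloor b/2\rfloor\le u$. Their sum is the integer $b$.
\end{proof}

Whenever a graph is written as in~\eqref{eq:form}, the symbols $b,f,Q,u,v$ refer to its factor $F$. If $F$ is complete bipartite, then $u$ and $v$ are simply its part sizes. Our last fact is \cite[Lemma~4.5]{LPS}.

\begin{fact}\label{fact:mono}
If $\ell\ge2$ and $1\le a\le n/\ell$ are integers, then $\varphi_\ell(a-1)<\varphi_\ell(a)$.
\end{fact}

\begin{proof}
The graph $T_{\ell-1}(n-a)\vee I_a$ has $\varphi_\ell(a)$ edges, and a smallest part of $T_{\ell-1}(n-a)$ has size $p\ge a$. Moving a vertex from $I_a$ to this part gives $T_{\ell-1}(n-a+1)\vee I_{a-1}$ and loses $p-a+1>0$ edges.
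\end{proof}

\section{Irreducible graphs in \texorpdfstring{$\cK(n,e)$}{K(n,e)}}\label{sec:irred}

Call $G\in\cK(n,e)$ \emph{reducible} if $\omega(G)\ge3$ and there is $G'\in\cK(n,e)$ such that
\begin{equation}\label{eq:red}
 N(K_r,G')\le N(K_r,G)\ \text{ for all $r$, with strict inequality for } 3\le r\le\omega(G).
\end{equation}
Otherwise call $G$ \emph{irreducible}. Whether $G$ is reducible depends only on $P_G$.

\begin{proposition}\label{prop:irred}
Every irreducible graph in $\cK(n,e)$ belongs to $\cH(n,e)$.
\end{proposition}

The proof uses two lemmas. The first contains our one operation: resize an independent part, and adjust $F$ so that the order and size of $G$ are preserved.

\begin{lemma}\label{lem:move}
Let $G\in\cK(n,e)$ be as in~\eqref{eq:form}. If some integer $y>v$ lies strictly between $u$ and some $x_i$, then $G$ is reducible.
\end{lemma}

\begin{proof}
Put $x:=x_i$. The graph $J:=I_x\vee F$ has $x+b$ vertices, $xb+f$ edges and $xf>0$ triangles. Define integers $b'$ and $f'$ by
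\[
 y+b'=x+b,\qquad yb'+f'=xb+f.
\]
Both $y$ and $b'$ are positive, since $0<v<y<\max\{x,u\}<x+b$. Let $R(s):=f'-s(b'-s)$. By the choice of $b'$ and $f'$, we have the polynomial identity
\[
 (s-y)R(s)-(s-x)Q(s)=xf-yf'.
\]
Setting $s=y$ gives
\begin{equation}\label{eq:gain}
 xf-yf'=(x-y)(y-u)(y-v)>0.
\end{equation}
Setting $s=v$ now gives $(v-y)R(v)>0$. Thus $R(v)<0$, that is, $f'<v(b'-v)\le (b')^2/4$.

If $f'\ge0$, then there is a triangle-free $(b',f')$-graph $F'$, and we take $J':=I_y\vee F'$, which has $yf'$ triangles. If $f'<0$, then $xb+f<yb'$, and we take for $J'$ a spanning subgraph of $K_{y,b'}$ with $xb+f$ edges. In both cases $J'$ is $K_4$-free, has the same order and size as $J$, and has fewer triangles. So $P_J(z)-P_{J'}(z)=cz^3$ with $c>0$. Replacing $J$ by $J'$ in $G$ yields a graph $G'\in\cK(n,e)$ with
\[
 P_G(z)-P_{G'}(z)=cz^3\prod_{j\ne i}(1+x_jz).
\]
Here the coefficients of $z^3,\dots,z^{\ell}$ are positive and all others vanish, which proves~\eqref{eq:red}.
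\end{proof}

The second lemma is a routine identification of the parameters; compare the end of the proof of \cite[Lemma~3.2]{LP}.

\begin{lemma}\label{lem:identify}
Let $G\in\cK(n,e)$ be as in~\eqref{eq:form} and let $q:=\lfloor u\rfloor$. If $x_i\in\{q,q+1\}$ for all $i$, then
\[
 k=\ell,\qquad (a_1^*,\dots,a_k^*)=(x_1,\dots,x_{\ell-2},q,b-q),\qquad m^*=q(b-q)-f.
\]
In particular, $G\in\cH(n,e)$.
\end{lemma}

\begin{proof}
Put $a:=b-q=\lceil v\rceil$. By Fact~\ref{fact:roots} we have $1\le a\le q$. So $a$ is the least of the $\ell$ numbers $x_1,\dots,x_{\ell-2},q,a$, whose sum is $n$, and hence $a\le n/\ell$.

For $s\in\{q,q+1\}$, replacing $F$ by $K_{s,b-s}$ turns $G$ into $T_{\ell-1}(n-b+s)\vee I_{b-s}$, so $\varphi_\ell(b-s)=e-Q(s)$. Also $Q(q)\le0<Q(q+1)$, because $v\le q\le u<q+1$. Together with Fact~\ref{fact:mono}, this gives
\[
 t_{\ell-1}(n)=\varphi_\ell(0)\le\dots\le\varphi_\ell(a-1)<e\le\varphi_\ell(a)\le t_\ell(n).
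\]
Therefore $k=\ell$, $a_k^*=a$ and $m^*=-Q(q)$. Finally, $x_1,\dots,x_{\ell-2},q$ are the part sizes of $T_{k-1}(n-a)$ in non-increasing order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irred}]
Let $G$ be irreducible, and write it as in~\eqref{eq:form}.

Suppose first that $u$ and $v$ are not integers. Then $q:=\lfloor u\rfloor$ satisfies $v<q<u<q+1$. Lemma~\ref{lem:move} with $y=q$ rules out $x_i<q$, and with $y=q+1$ it rules out $x_i>q+1$. Hence $G\in\cH(n,e)$ by Lemma~\ref{lem:identify}.

Now suppose that $u$ and $v$ are integers, and list $x_1,\dots,x_{\ell-2},u,v$ as $c_1\ge\dots\ge c_\ell$. By~\eqref{eq:poly}, the graph
\[
 H:=K_{c_1,\dots,c_{\ell-2}}\vee K_{c_{\ell-1},c_\ell}
\]
has the same clique polynomial as $G$, so it too is an irreducible member of $\cK(n,e)$. Lemma~\ref{lem:move}, applied to $H$ with $y=c_{\ell-1}+1$, shows that $c_1\le c_{\ell-1}+1$. Lemma~\ref{lem:identify}, applied to $H$, then gives $H=T$ and $m^*=0$. Thus $G$ arises from $T$ by replacing the subgraph induced by $A_i\cup A_j$ with $F$, for some $i<j$ with $a_i^*=u$ and $a_j^*=v$. Note that $f=uv=a_i^*a_j^*$. If $j=k$, then $G\in\cH(n,e)$ by definition. If $j<k$, then $u-v\le1$, so $f=\lfloor b^2/4\rfloor$. In this case Mantel's theorem gives $F=K_{u,v}$, and $G=T\in\cH(n,e)$.
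\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\cK(n,e)$ is non-empty: the first $e$ pairs of $\{1,\dots,n\}$ in lexicographic order form the join of a (possibly empty) clique with a graph consisting of a star and isolated vertices.

Take any $G\in\cK(n,e)$. As long as the current graph is reducible, replace it by a graph as in~\eqref{eq:red}. The number of triangles drops at each step, so the process stops. By Proposition~\ref{prop:irred}, it stops at some $G^*\in\cH(n,e)$. By~\eqref{eq:red} and Fact~\ref{fact:count},
\[
 N(K_r,G)\ge N(K_r,G^*)=h_r^*(n,e),
\]
which proves the first assertion.

Now let $e>t_{r-1}(n)$, so that $\omega(G)\ge r$ by Tur\'an's theorem. If $G\notin\cH(n,e)$, then at least one step is made, and the first step strictly decreases the number of $r$-cliques. Hence $N(K_r,G)>h_r^*(n,e)$. Conversely, every member of $\cH(n,e)$ attains the minimum by Fact~\ref{fact:count}.
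\end{proof}

\end{document}
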